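\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bfk}{\mathbf k}
\newcommand{\I}{\mathcal I}
\newcommand{\ce}{\sqrt{1-\epsilon^2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Generalized Periods via Green's Formula]{Generalized Periods over Curves on Surfaces with Nonpositive Curvature via Green's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $O((\log\la)^{-1/2})$ bound of Wyman and Xi for the Fourier coefficients of eigenfunctions along a closed curve in a compact surface of nonpositive curvature. The proof uses Green's formula, the Jacobi equation and van der Corput's lemma, and needs no parametrix or microlocal analysis. It works under a hypothesis which is weaker than the one used in the original proof, and which every curve satisfies when the curvature is negative. The hypothesis printed in the original statement admits one further configuration, and we show by example that the bound can fail there.
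\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian surface without boundary, with Gauss curvature $K$, and let $e_\la$ satisfy
\[
-\Delta e_\la=\la^2e_\la,\qquad \|e_\la\|_{L^2(M)}=1,\qquad \la\ge2 .
\]
The \emph{generalized periods} of $e_\la$ over a smooth closed unit-speed curve $\gamma$ of length $|\gamma|$ are the Fourier coefficients $\int_\gamma e_\la e^{-i\nu s}\,ds$, where $\nu\in2\pi|\gamma|^{-1}\Z$. Throughout, $\epsilon=\nu/\la$.

These coefficients are bounded as long as $\epsilon$ stays in a compact subset of $(-1,1)$. For $\nu=0$ this is due to Good \cite{Good}, Hejhal \cite{Hej} and Zelditch \cite{Zel}, and for general $\nu$ to Reznikov \cite{Rez} and Xi \cite{Xi1}. Chen and Sogge \cite{CS} found that periods over closed geodesics tend to zero when $K<0$, and Sogge, Xi and Zhang \cite{SXZ} obtained the rate
\begin{equation}\label{goal}
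\Bigl|\int_\gamma e_\la(\gamma(s))\,e^{-i\nu s}\,ds\Bigr|\le C(\log\la)^{-1/2}
\end{equation}
for $\nu=0$. Wyman \cite{W1} extended this to other curves, Xi \cite{Xi2} extended it to other frequencies, and Wyman and Xi \cite{WX} did both at once. Their hypothesis involves the following function.

\begin{definition}
Suppose $K\le0$. Let $v$ be a unit vector and $\zeta$ the geodesic with $\zeta'(0)=v$. The equation $J''+K(\zeta)J=0$ has exactly one solution with $J(0)=1$ that is bounded on $(-\infty,0]$, and we put $\bfk(v)=J'(0)$. We call $v$ and $\zeta$ \emph{flat} if $K(\zeta(t))=0$ for all $t\in\R$. In that case $\bfk(v)=0$.
\end{definition}

For each of the two unit normals $n$ at a point of $\gamma$, write
\[
\kappa_n=\Bigl\langle\frac{D}{ds}\gamma',n\Bigr\rangle,\qquad v_{\epsilon,n}=\epsilon\gamma'+\ce\,n .
\]
The main theorem of \cite{WX} (Theorem 1.7 of the arXiv version, to which we refer) asserts \eqref{goal} when $K\le0$, uniformly on compact subsets of the set $E_\gamma$ of those $\epsilon\in(-1,1)$ for which
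\begin{equation}\label{normal}
\kappa_n+\ce\;\bfk(n)\ne0\qquad\text{along $\gamma$, for both $n$.}
\end{equation}
This statement needs a correction. In the proof of \cite[Proposition 2.5]{WX}, the function $\bfk$ enters through its value on a geodesic joining two lifts of $\gamma$. At the critical points of the phase, this geodesic meets the curve at an angle with cosine $\pm\epsilon$. The condition which that proof uses is therefore
\begin{equation}\label{oblique}
\kappa_n+\ce\;\bfk(v_{\pm\epsilon,n})\ne0\qquad\text{along $\gamma$, for both $n$ and both signs.}
\end{equation}
The two conditions agree if $\epsilon=0$ or if $K$ is constant. We prove \eqref{goal} under a condition weaker than \eqref{oblique}.

\begin{theorem}[Main Theorem]\label{main}
Let $(M,g)$ have nonpositive curvature, and let $\gamma$ be a smooth closed unit-speed curve in $M$. Let $G_\gamma$ be the open set of $\epsilon\in(-1,1)$ such that, wherever the geodesic curvature of $\gamma$ vanishes, neither of the two vectors $v_{\epsilon,n}$ is flat. Then \eqref{goal} holds, with $C$ uniform for $\nu/\la$ in a compact subset of $G_\gamma$.
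\end{theorem}

As in \cite{WX}, the constant is stable under small smooth perturbations of $\gamma$, and the bound extends to quasimodes with spectrum in $[\la,\la+1/\log\la]$. See Remark \ref{quasi}.

\begin{corollary}\label{cor}
Let $K\le0$. In each of the following cases, \eqref{goal} holds uniformly on compact subsets of the indicated set of $\epsilon$.
\begin{enumerate}
\item[(a)] The set where \eqref{oblique} holds.
\item[(b)] All of $(-1,1)$, if $M$ has no flat geodesic (for instance if $K<0$), or if the curvature of $\gamma$ never vanishes (for instance if $\gamma$ is a geodesic circle).
\item[(c)] The set $E_\gamma$, less those $\epsilon$ for which there is a point of $\gamma$ where $\kappa_n=0$, one of the vectors $v_{\epsilon,n}$ is flat, and neither normal is flat. Nothing is removed if $K$ is constant. If $0\in E_\gamma$, nothing is removed near $0$.
\end{enumerate}
\end{corollary}

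Part (a) is the theorem of Wyman and Xi in its corrected form. Parts (b) and (c) give it as printed, apart from one configuration, and they cover all the applications made in \cite{WX}. The exception in (c) cannot be dropped, because the printed statement is false in general.

\begin{proposition}\label{example}
There are a compact surface with $K\le0$, a closed geodesic $\gamma$ with $E_\gamma=(-1,1)$, and sequences $e_\la$, $\nu$ with $\la\to\infty$ and $\nu/\la\to\epsilon_0\in(-1,1)$, along which
\[
(\log\la)^{1/2}\Bigl|\int_\gamma e_\la\,e^{-i\nu s}\,ds\Bigr|\longrightarrow\infty .
\]
\end{proposition}

The proofs in \cite{SXZ,W1,Xi2,WX} lift the wave kernel to the universal cover and apply stationary phase to the Hadamard parametrix. The one in \cite{WX} also uses a microlocal decomposition and H\"ormander's parametrix, and it treats short, intermediate and long times separately. Wyman \cite{W2} merges the first two ranges when $\nu=0$, with the same tools. Here we send a single explicit wave out of one side of $\gamma$ for a time $T\approx\log\la$. Green's formula bounds the period by $T^{-1}$ times the $L^2(M)$ norm of this wave. The wave covers $M$ with many sheets. Two sheets are nearly orthogonal unless they are tangent to second order, and the amplitudes of mutually tangent sheets decrease geometrically. So the norm is $O(T^{1/2})$.

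The closest work in spirit is that of Canzani and Galkowski \cite{CG}. Using geodesic beams, they prove \eqref{goal} with $\nu=0$ for every embedded curve in a surface with Anosov geodesic flow. We owe to them the ideas that one direction of time suffices, and that expansion makes repeated returns to $\gamma$ harmless. Pairing an eigenfunction with a sum over sheets is the classical unfolding of a Poincar\'e series, and the near orthogonality of the sheets of a propagated wave appears, for example, in Anantharaman and Nonnenmacher \cite{AN}. For other results on averages of Cauchy data and on Fourier coefficients of restrictions, see \cite{CGT,Brown,WXZ}.

In \S2 we apply Green's formula and reduce Theorem \ref{main} to two propositions, which are proved in \S3 and \S4. The corollary is deduced at the end of \S4. The Appendix proves Proposition \ref{example}, and nothing else depends on it.

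We write $\|\cdot\|$ for the norm of $L^2(M)$. We take $\la$ large and set
\[
T=c\log\la,\qquad \delta=\la^{-1/8},\qquad r=\la^{-1/4}.
\]
Constants $C$ may change from line to line, and do not depend on $\la$, $\epsilon$ or $c$. The constant $c>0$ is chosen last, so that each of the finitely many factors $e^{CT}$ below is at most $\la^{1/100}$.

\section{Reductions and Green's Formula}

Fix $\epsilon_0\in G_\gamma$ and a parameter value $s_0$. We let $\epsilon$ range over a small neighborhood of $\epsilon_0$, and let $I$ be a small open interval about $s_0$. For a real $b\in C_c^\infty(I)$ and a unit normal field $n$ along $\gamma(I)$, put
\[
P(u,\epsilon,n)=\int b(s)\,\bigl(\la^{-1}\partial_nu+i\ce\,u\bigr)(\gamma(s))\,e^{-i\la\epsilon s}\,ds .
\]
Adding the expressions for $n$ and $-n$ gives $2i\ce\int b\,u\,e^{-i\la\epsilon s}ds$. By a partition of unity and compactness, it is thus enough to show, for each $n$, that
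\begin{equation}\label{local}
|P(e_\la,\epsilon,n)|\le CT^{-1/2}.
\end{equation}
Since $\overline{P(u,\epsilon,n)}=-P(\bar u,-\epsilon,-n)$ and $\bar e_\la$ is also an eigenfunction, we are free to replace $(\epsilon,n)$ by $(-\epsilon,-n)$. This reverses the vector $v=v_{\epsilon,n}$.

Let $F(s,t)=\exp_{\gamma(s)}(tv(s))$ and $v^\perp=\ce\,\gamma'-\epsilon n$. At $t=0$, the Jacobi field $\partial_sF$ has value $\epsilon v+\ce\,v^\perp$ and derivative $\frac{D}{ds}v=-\kappa_nv^\perp$. Hence
\begin{equation}\label{metric}
F^*g=(dt+\epsilon\,ds)^2+J^2ds^2,
\end{equation}
where
\[
\partial_t^2J+K(F)J=0,\qquad J(s,0)=\ce,\qquad \partial_tJ(s,0)=-\kappa_n(s).
\]
Reversing $v$ replaces $J(s,t)$ by $J(s,-t)$. The curvature hypotheses are used only in the next lemma.

\begin{lemma}\label{expand}
After reversing $v$ if necessary, there is $c_0>0$ such that
\begin{equation}\label{growth}
J(s,t)\ge c_0(1+t)\qquad\text{for all $t\ge0$ and all $(s,\epsilon)$ near $(s_0,\epsilon_0)$.}
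\end{equation}
\end{lemma}

\begin{proof}
Since $K\le0$, $J$ is convex in $t$ wherever it is positive. At $(s_0,\epsilon_0)$ it is not constant in $t$, for otherwise $\kappa_n(s_0)=0$ and $v(s_0)$ would be flat. So, after a possible reversal, there is $t_0>0$ with $J>0$ on $[0,t_0]$ and $J(s_0,t_0)>J(s_0,0)$. These inequalities hold uniformly near $(s_0,\epsilon_0)$. By convexity, $\partial_tJ$ then has a uniform positive lower bound for $t\ge t_0$.
\end{proof}

Shrink $I$ and fix $\tau\in(0,1)$ so that \eqref{growth} holds on $\bar I$, and so that $F$ embeds $\bar I\times[0,\tau]$ with an inverse that is Lipschitz uniformly in $\epsilon$. Give $\Omega=I\times(0,T)$ the metric \eqref{metric}. Then $F:\Omega\to M$ is a local isometry, and $dV=J\,ds\,dt$. Define
\[
\phi=t+\epsilon s,\qquad a=(1-\epsilon^2)^{1/4}\,b(s)\,J^{-1/2}.
\]
From \eqref{metric} we read off
\begin{equation}\label{transport}
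\nabla\phi=\partial_t,\qquad |\nabla\phi|=1,\qquad \Delta\phi=\partial_tJ/J,\qquad 2\partial_ta+a\,\Delta\phi=0 .
\end{equation}
Gronwall's inequality, applied to the geodesic and Jacobi equations and their derivatives, bounds the derivatives of $J$ up to any fixed order by $e^{CT}$. Together with $J\ge c_0$, this gives
\begin{equation}\label{derivs}
|\nabla^kJ|+|\nabla^k\phi|+|\nabla^ka|\le e^{CT}\quad\text{on }\Omega,\qquad 0\le k\le3 .
\end{equation}

Fix a smooth $\chi$ equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. Put
\[
A=\chi(t/T)\,a,\qquad B=\chi'(t/T)\,a,\qquad w=Ae^{-i\la\phi}.
\]
By \eqref{transport}, $(\Delta+\la^2)w=(\Delta A-2i\la T^{-1}B)e^{-i\la\phi}$. The function $w$ vanishes near three sides of $\Omega$. On the side $t=0$ the inner normal is $n$, and we have $a=b$, $\phi=\epsilon s$ and $\partial_n\phi=\ce$. So for $u\in C^\infty(M)$ and $U=u\circ F$, Green's formula reads
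\begin{multline}\label{green}
P(u,\epsilon,n)=-\frac{2i}{T}\int_\Omega UBe^{-i\la\phi}\,dV-\frac1\la\int_\Omega w\,(\Delta+\la^2)U\,dV\\
+\frac1\la\int_\Omega U\,(\Delta A)\,e^{-i\la\phi}\,dV+\frac1\la\int u\,(\partial_na)\,e^{-i\la\epsilon s}\,ds .
\end{multline}
Take $u=e_\la$. The second term vanishes. The trace inequality bounds the squared $L^2$ norm of $u$ on $\gamma(I)$, or on any geodesic segment of unit length, by $C\|u\|\,\|u\|_{H^1}\le C\la$. As the $t$-lines are geodesics, the last two terms are $O(e^{CT}\la^{-1/2})$. The first term equals $-2iT^{-1}\int_MuW\,dV$, where
\[
W(x)=\sum_{F(p)=x}B(p)\,e^{-i\la\phi(p)} .
\]
By the Cauchy--Schwarz inequality, \eqref{local} will follow from
\begin{equation}\label{key}
\|W\|^2\le CT .
\end{equation}

We now split $W$ into sheets. Let $I_0\subset I$ be a compact interval containing $\supp b$ in its interior, and let $\Omega_0=I_0\times[\tau/4,T-1]$. Write $D(p,\rho)$ for a metric disc. The metric \eqref{metric} dominates a fixed multiple of $ds^2+dt^2$. So there is $\rho>0$, independent of $T$ and less than the injectivity radius of $M$, such that geodesics of length $\rho$ starting in $\Omega_0$ stay in $\Omega$. Since $F\circ\exp_p=\exp_{F(p)}\circ\,dF_p$, it follows that
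\begin{equation}\label{disc}
F\text{ maps $D(p,\rho)$ diffeomorphically onto $D(F(p),\rho)$, for every }p\in\Omega_0 .
\end{equation}
In particular, the points of a fiber of $F|_{\Omega_0}$ are $\rho$-separated. There are at most $e^{CT}$ of them, because $\Omega$ has area at most $e^{CT}$.

Cover $M$ by $O(r^{-2})$ discs $D_j=D(x_j,r)$ with bounded overlap. Take a subordinate partition of unity $\beta_j\ge0$ with $|\nabla\beta_j|\le C/r$, and let $S_j=F^{-1}(x_j)\cap\Omega_0$. For $p\in S_j$, use $F$ to carry $\phi$ and $B$ from $D(p,r)$ to $D_j$, and call the results $\phi_p$ and $B_p$. The $r$-neighborhood of $\supp B$ lies in $\Omega_0$, so \eqref{disc} gives $W=\sum_{p\in S_j}B_pe^{-i\la\phi_p}$ on $D_j$. Therefore
\[
\|W\|^2=\sum_j\sum_{p,q\in S_j}\I_j(p,q),\qquad \I_j(p,q)=\int\beta_jB_pB_q\,e^{i\la(\phi_q-\phi_p)}\,dV .
\]
For $p,q\in S_j$, set
\[
\theta(p,q)=|\nabla\phi_p-\nabla\phi_q|(x_j)+|\Delta\phi_p-\Delta\phi_q|(x_j).
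\]
We call the two sheets \emph{tangent} if $\theta(p,q)\le\delta$. The first proposition handles the pairs that are not tangent, and the second handles those that are.

\begin{proposition}\label{transverse}
$\displaystyle\sum_j\sum_{\theta(p,q)>\delta}|\I_j(p,q)|\le e^{CT}\la^{-3/16}$.
\end{proposition}

\begin{proposition}\label{tangent}
$\displaystyle\sum_j\sum_{\theta(p,q)\le\delta}|\I_j(p,q)|\le CT$.
\end{proposition}

Together they give \eqref{key}, and hence Theorem \ref{main}.

\begin{remark}\label{quasi}
The inequalities in the proof of Lemma \ref{expand} survive $C^2$-small perturbations of $\gamma$, and all other constants involve only finitely many derivatives of $\gamma$. This gives the uniformity in $\gamma$.

For a general $u$, the second term of \eqref{green} is at most $\la^{-1}\|W_0\|\,\|(\Delta+\la^2)u\|$, where $W_0$ is defined like $W$ with $A$ in place of $B$. Split $A$ smoothly into a part supported in $t\le\tau$, where $F$ is injective, and a part supported in $t\ge\tau/2$, to which the proof of \eqref{key} applies unchanged. This gives $\|W_0\|^2\le CT$. Since $\|u\|_{H^1}\le C(\la\|u\|+\la^{-1}\|(\Delta+\la^2)u\|)$, we obtain
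\begin{equation}\label{general}
\Bigl|\int_\gamma u\,e^{-i\nu s}\,ds\Bigr|\le C\Bigl(T^{-1/2}\|u\|+T^{1/2}\la^{-1}\|(\Delta+\la^2)u\|\Bigr).
\end{equation}
This covers the quasimodes mentioned in the introduction. If we take $T=\tau$ instead, then $F$ is injective on $\Omega$, and $\|W\|+\|W_0\|\le C$ trivially. So \eqref{general} holds with a constant $T$ for every curve, uniformly for $\epsilon$ in a compact subset of $(-1,1)$.
\end{remark}

\section{Van der Corput's Lemma and Proof of Proposition \ref{transverse}}

We use van der Corput's lemma in the following form \cite[Ch.~VIII, \S1.2]{Stein}. If $\psi$ is real and $|\psi''|\ge\mu>0$ on an interval, and $G$ is smooth with compact support in that interval, then
\begin{equation}\label{vdc}
\Bigl|\int Ge^{i\la\psi}\Bigr|\le C(\la\mu)^{-1/2}\int|G'|
\end{equation}
with an absolute constant $C$.

\begin{proof}[Proof of Proposition \ref{transverse}]
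Let $\theta(p,q)>\delta$ and $\psi=\phi_q-\phi_p$, and use normal coordinates centered at $x_j$. At the center $\Delta\psi=\partial_1^2\psi+\partial_2^2\psi$, so one of $\partial_1\psi$, $\partial_2\psi$, $\partial_1^2\psi$, $\partial_2^2\psi$ exceeds $\delta/4$ in modulus there. By \eqref{derivs}, and since $r=\delta^2$, it exceeds $\delta/8$ on all of $D_j$.

Integrate first in the corresponding variable. The amplitude $G=\beta_jB_pB_q\sqrt{\det g}$ satisfies $\int|G'|\le e^{CT}$ on each line. In the case of a first derivative, one integration by parts bounds the inner integral by $e^{CT}\la^{-1}\delta^{-2}$. In the case of a second derivative, \eqref{vdc} bounds it by $e^{CT}(\la\delta)^{-1/2}$. Either way, $|\I_j(p,q)|\le e^{CT}r\la^{-7/16}$. There are at most $e^{CT}r^{-2}$ triples $(j,p,q)$, and $r^{-1}\la^{-7/16}=\la^{-3/16}$.
\end{proof}

\section{Jacobi Field Bounds and Proof of Proposition \ref{tangent}}

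Tangent sheets have almost the same past. The older one has therefore undergone all the expansion of the younger one, and some more before that.

\begin{lemma}\label{past}
Let $p=(s,t)$ and $q=(s',t')$ be distinct points of $S_j$, with $t\le t'$ and $\theta(p,q)\le2\delta$. Then
\[
t'-t\ge\tau\qquad\text{and}\qquad J(q)\ge\tfrac12c_0(1+t'-t)\,J(p).
\]
\end{lemma}

\begin{proof}
The geodesics $z\mapsto F(s,t-z)$ and $z\mapsto F(s',t'-z)$ leave $x_j$ with velocities $-\nabla\phi_p$ and $-\nabla\phi_q$. The functions $J(s,t-z)/J(p)$ and $J(s',t'-z)/J(q)$ solve the Jacobi equations along them. By \eqref{transport}, they have initial value $1$ and initial derivatives $-\Delta\phi_p(x_j)$ and $-\Delta\phi_q(x_j)$. The two sets of initial data differ by at most $2\delta$, so Gronwall's inequality at $z=t$ gives
\begin{equation}\label{gronwall}
d\bigl(F(s,0),F(s',t'-t)\bigr)+\Bigl|\frac{J(s,0)}{J(p)}-\frac{J(s',t'-t)}{J(q)}\Bigr|\le\delta e^{CT}.
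\end{equation}

Suppose $t'-t<\tau$. Since $F$ embeds $\bar I\times[0,\tau]$, \eqref{gronwall} gives $|s-s'|+|t-t'|\le\delta e^{CT}$. The distance from $p$ to $q$ in $\Omega$ is then at most $\delta e^{CT}<\rho$, which contradicts \eqref{disc}.

For the second claim, note that $J(s,0)\le1$, and that $\delta e^{CT}\le1/J(p)$ by \eqref{derivs}. So \eqref{gronwall} gives $J(s',t'-t)/J(q)\le2/J(p)$, and we apply \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tangent}]
On a disc $D(p,r)$ the function $J\ge c_0$ varies by at most $re^{CT}$, so it is comparable to $J(p)$. Hence
\[
|\I_j(p,q)|\le Cr^2J(p)^{-1/2}J(q)^{-1/2}.
\]
By symmetry, we need only sum over pairs in which the $t$-coordinate of $q$ is at least that of $p$. Fix $p$, and list the corresponding tangent $q$ as $q_0=p,q_1,q_2,\dots$ in order of increasing $t$. Lemma \ref{past} applies to any two of them. It shows that $J(q_i)\ge J(p)/C$ and that consecutive times differ by at least $\tau$. It then shows that $J(q_{i+N})\ge4J(q_i)$ for a fixed integer $N\ge8/(c_0\tau)$. Summing $N$ geometric series,
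\[
\sum_iJ(q_i)^{-1/2}\le CJ(p)^{-1/2}.
\]
The discs $D(p,r)$, taken over all $j$ and all $p\in S_j$, have bounded overlap in $\Omega$ because the $D_j$ do in $M$. So the sum in the proposition is at most
\[
C\sum_j\sum_{p\in S_j}\frac{r^2}{J(p)}\le C\int_\Omega\frac{dV}{J}=C|I|\,T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\epsilon\in(-1,1)\setminus G_\gamma$, there is a point of $\gamma$ at which $\kappa_n=0$ and some $v_{\epsilon,n}$ is flat. This is impossible in case (b). It also violates \eqref{oblique}, which gives (a). If $\epsilon\in E_\gamma$, then \eqref{normal} shows that neither normal at that point is flat, which gives the first claim of (c). The other two hold because \eqref{normal} and \eqref{oblique} agree when $K$ is constant or $\epsilon=0$, and because $G_\gamma$ is open.
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{example}. We use surfaces with a flat cylinder, as in Donnelly \cite{Don}. Following Hassell \cite{Has}, we pass from quasimodes to eigenfunctions by averaging an eigenvalue count over a family of metrics. Our family is different from his, and we need a count that allows for slowly moving eigenvalues, so we give the details.

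Let $(M,g)$ contain a nonseparating flat cylinder $Z=[-2,2]_x\times(\R/2\pi\Z)_\vartheta$, with $K<0$ off $Z$. To build it, flatten the convex profile of a collar in a hyperbolic surface near its waist, rescale, and adjust the length of the flat part. Choose a smooth $f:M\to[0,1]$ which vanishes exactly on $Z_1=\{|x|\le1\}$ and equals $e^{-4/(|x|-1)}$ on $Z\setminus Z_1$. Then $f$ is convex in $x$, and $\Delta f>|\nabla f|^2$ on $Z\setminus Z_1$ and near $\partial Z$. The metric $g_\sigma=(1+\sigma f)g$ has curvature $(1+\sigma f)^{-1}(K-\frac12\Delta\log(1+\sigma f))$. So there is $\sigma_0\le1$ such that, for $0<\sigma\le\sigma_0$, the metric $g_\sigma$ is flat on $Z_1$ and negatively curved elsewhere.

For integers $m,L\ge1$, let $N_\sigma(m,L)$ be the number of eigenvalues of $-\Delta_{g_\sigma}$ in $\Lambda=[m^2-L,m^2+L]$, counted with multiplicity.

\begin{lemma}\label{count}
For each $L$, we have $\int_0^{\sigma_0}N_\sigma(m,L)\,d\sigma=o(\log m)$ as $m\to\infty$.
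\end{lemma}

\begin{proof}
In this proof $\Delta$, $dV$ and $\|\cdot\|$ refer to $g$. The eigenvalue equation is $\Delta u+\mu(1+\sigma f)u=0$. On $Z$ we write $u=\sum_ly_l(x)e^{il\vartheta}$, so that
\[
y_l''+Q_ly_l=0,\qquad Q_l=\mu-l^2+\mu\sigma f(x).
\]

\emph{Step 1: a pointwise Bessel inequality.} Let $H\subset[-2,2]$ be an interval of length $c_1R^{-1/2}$ with an endpoint $x_0$, where $c_1$ is a small absolute constant. Suppose $y''+Qy=0$ and $|Q|\le R$ on $H$. After rescaling $H$ to $[0,1]$, $y$ differs from its tangent line at $x_0$ by $O(c_1^2)$ times the size of its Cauchy data. Hence
\[
(|y'|^2+R|y|^2)(x_0)\le CR^{3/2}\|\Pi y\|_{L^2(H)}^2,
\]
where $\Pi$ is the orthogonal projection onto affine functions. Now fix $l$, and take a family of solutions $u$, possibly with different $\mu$ and $\sigma$, all with $|Q_l|\le R$ on $H$. Suppose the family is orthonormal in $L^2(\omega\,dV)$, where $\omega\ge\omega_0>0$ over $H$. Since $\Pi$ has rank two, Bessel's inequality gives
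\begin{equation}\label{bessel}
\sum_u(|y_l'|^2+R|y_l|^2)(x_0)\le CR^{3/2}/\omega_0 .
\end{equation}

\emph{Step 2: averaging.} By Rellich's theorem \cite[Theorem VII.3.9]{Kato}, there are eigenpairs $(\mu_j(\sigma),u_j(\sigma))$, analytic in $\sigma$, that form an orthonormal basis of $L^2((1+\sigma f)dV)$ for each $\sigma$. Differentiating the equation gives
\[
\mu_j'\,\delta_{ij}=-\mu_j\int fu_j\bar u_i\,dV\qquad\text{whenever }\mu_i(\sigma)=\mu_j(\sigma).
\]
By unique continuation, each nonzero branch is strictly decreasing. For $\mu\in\Lambda$, let $\mathcal U(\mu)$ consist of the functions $u_j(\sigma)/\|f^{1/2}u_j(\sigma)\|$ with $\mu_j(\sigma)=\mu$ and $0\le\sigma\le\sigma_0$. This family is orthonormal in $L^2(f\,dV)$. For equal values of $\sigma$ this is the identity above, and for different values it follows from the equation and Green's formula. The family has $O(m^2)$ members, by Weyl's law for $g_{\sigma_0}$.

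Fix a small $\eta>0$, define $x_1\in(1,2)$ by $f(x_1)=\eta$, and take $m$ large in terms of $\eta$ and $L$. Write $\|u\|^2=X(u)+Y(u)$, where $X(u)$ is the contribution of the modes $l=\pm m$ on $\{|x|\le x_1\}$. We have $\|u_j\|^2\ge1/2$. Changing variables from $\sigma$ to $\mu$ along each branch, we get
\begin{equation}\label{average}
\frac12\int_0^{\sigma_0}N_\sigma(m,L)\,d\sigma\le\int_0^{\sigma_0}\sum_{\mu_j\in\Lambda}X(u_j)\,d\sigma+\int_\Lambda\sum_{u\in\mathcal U(\mu)}Y(u)\,\frac{d\mu}{\mu}.
\end{equation}

\emph{Step 3: the modes $l=\pm m$.} The function $\tilde Q=Q_l+L+1\ge1$ is nondecreasing on $[0,2]$. So $h=|y_l|^2+|y_l'|^2/\tilde Q$ satisfies $h'\le(L+1)h$ there, and the same argument applies on $[-2,0]$. Applying \eqref{bessel} with $x_0=0$, $R=L$ and $\omega=1+\sigma f$, we find that the first term on the right of \eqref{average} is at most $C_L$.

\emph{Step 4: the other modes.} Let $u\in\mathcal U(\mu)$. The region outside $\{|x|\le x_1\}$ contributes at most $C_\eta$ to $Y(u)$, because $f$ is bounded below there. So do the modes with $|l|\ge2m$ taken together, because for these $Q_l\le0$ and $|y_l|^2$ is convex on $[-2,2]$.

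Now let $|l|<2m$ and $|l|\ne m$. Put $y=y_l$, $d=\mu-l^2$ and $R=|d|+2\eta\mu$. Then $\frac12m\bigl||l|-m\bigr|\le|d|\le Cm^2$. We have the identities
\begin{align*}
\bigl(x(|y'|^2+Q_l|y|^2)+\re y'\bar y\bigr)'&=2|y'|^2+\mu\sigma xf'|y|^2,\\
d\,|y|^2&=|y'|^2-\mu\sigma f|y|^2-(\re y'\bar y)' .
\end{align*}
By convexity $xf'\ge f$, so integrating them gives
\[
|d|\int_{-x_1}^{x_1}|y|^2\,dx\le C\sum_\pm(|y'|^2+R|y|^2)(\pm x_1).
\]
Apply \eqref{bessel} with $x_0=\pm x_1$ and $\omega=f$, on intervals where $\eta\le f\le2\eta$. The mode $l$ then contributes at most
\[
\frac{CR^{3/2}}{\eta|d|}\le C\Bigl(\frac m\eta+\frac{\eta^{1/2}m^2}{\bigl||l|-m\bigr|}\Bigr)
\]
to $\sum_{u\in\mathcal U(\mu)}Y(u)$. Summing over $l$, we get $\sum_uY(u)\le C_\eta m^2+C\eta^{1/2}m^2\log m$, with $C$ independent of $\eta$. So \eqref{average} is at most $C_{L,\eta}+CL\eta^{1/2}\log m$. As $\eta$ is arbitrary, the lemma follows.
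\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
By Lemma \ref{count} and Fatou's lemma, we can fix $\sigma\in(0,\sigma_0]$ such that
\begin{equation}\label{few}
\liminf_{m\to\infty}N_\sigma(m,L)/\log m=0\qquad\text{for every }L.
\end{equation}
From now on the metric is $g_\sigma$.

Take a simple closed curve that crosses $Z_1$ once, and apply $k$ Dehn twists along $Z_1$. A closed geodesic $\gamma$ in the resulting class crosses $Z_1$ exactly once, since geodesics form no bigons when $K\le0$. Suppose the crossing is orthogonal to the circles $x=\text{const}$. Then the rest of $\gamma$ is a common perpendicular of the two boundary circles of $Z_1$, in a homotopy class of arcs that does not depend on $k$. This determines $|\gamma|$ independently of $k$, whereas $|\gamma|\to\infty$ as $k\to\infty$. So for large $k$ the crossing has the form
\[
x=(1-\epsilon_0^2)^{1/2}s,\qquad \vartheta=\epsilon_0s,\qquad 0<|\epsilon_0|<1 .
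\]
If $\bfk(v)=0$, then the bounded Jacobi field is constant on $(-\infty,0]$ by convexity. So $K$ vanishes along the backward ray of $v$, and this ray must run along a circle $x=\text{const}$ in $Z_1$. No such circle is normal to $\gamma$. Hence $E_\gamma=(-1,1)$.

Let $h_m=\beta(x)e^{im\vartheta}$, where $\beta\ge0$ is a nonzero bump function supported near $0$. Let $\nu$ be the multiple of $2\pi|\gamma|^{-1}$ nearest to $m\epsilon_0$. Then
\[
\|h_m\|+\|(\Delta+m^2)h_m\|\le C,\qquad \Bigl|\int_\gamma h_m\,e^{-i\nu s}\,ds\Bigr|\ge c_2>0 .
\]
Let $\tilde h_m$ be the part of $h_m$ with spectrum outside $\Lambda$. It satisfies $\|\tilde h_m\|\le C/L$ and $\|(\Delta+m^2)\tilde h_m\|\le C$. By \eqref{general} with constant $T$ and $\la=m$, its generalized period is at most $C(L^{-1}+m^{-1})$. This is less than $c_2/2$ once we fix a large $L$ and take $m$ large. The function $h_m-\tilde h_m$ is a combination of $N_\sigma(m,L)$ orthonormal eigenfunctions. By the Cauchy--Schwarz inequality, one of them satisfies
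\[
\Bigl|\int_\gamma e_\la\,e^{-i\nu s}\,ds\Bigr|\ge C^{-1}N_\sigma(m,L)^{-1/2},\qquad |\la^2-m^2|\le L .
\]
Here $\nu/\la\to\epsilon_0$ as $m\to\infty$, and \eqref{few} completes the proof.
\end{proof}

\end{document}
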